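\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\frakn}{{\mathfrak n}}
\newcommand{\Fl}{{\mathbb F}\ell}
\newcommand{\adot}{{a_\bullet}}
\newcommand{\Edot}{E_{\bullet}}
\newcommand{\Fdot}{F_{\bullet}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sG}{{\mathsf G}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\sR}{{\mathsf R}}
\DeclareMathOperator{\Gr}{Gr}

\title[An optimal lifted square formulation]{An optimal lifted square formulation\\ for Schubert varieties}
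\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hein and Sottile described every Schubert variety in a flag manifold by a complete intersection of bilinear equations, at the cost of new variables. We determine the least possible number of new variables among all formulations that are linear in the entries of a Stiefel matrix. It is the Castelnuovo--Mumford regularity of the matrix Schubert variety, and it is attained by an explicit complete intersection of trilinear equations. We also give a bilinear complete intersection that is never larger than the earlier ones, is within a factor of two of this bound, and is the smallest one that respects the torus action.
\end{abstract}
\maketitle

There are two evident witnesses that a $p\times q$ matrix has rank at most $r$. One may exhibit a subspace of its kernel, which takes $r(q{-}r)$ new variables, or a subspace of the kernel of its transpose, which takes $r(p{-}r)$. Either choice replaces the minors by a complete intersection of bilinear equations. A Schubert variety imposes many overlapping rank conditions on one matrix, so the two kinds of witness may be shared and combined. We find the cheapest combination and prove that no other witness is cheaper.

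The question arises in numerical certification, as Smale's $\alpha$-theory~\cite{Smale} applies to systems with as many equations as variables. Hauenstein, Hein, and Sottile~\cite{HHS} gave such a square formulation for Schubert problems. Hein and Sottile~\cite{HS} then gave their lifted formulation, proved that it is a complete intersection, and showed that it is usually, though not always, the smaller of the two. Pak and Robichaux~\cite{PR} have since adapted it to study the vanishing of Schubert coefficients, and Duff, Hein, and Sottile~\cite{DHS} avoid new variables by admitting extraneous solutions. We know of no earlier lower bound on the size of a formulation.

In both~\cite{HHS} and~\cite{HS}, the equations are linear in the entries of the matrix that represents the unknown flag. Our main result (Theorems~\ref{T:forest} and~\ref{T:lower}) is that, for every Schubert variety $X_w\Fdot$ in every flag manifold, the least number of new variables in a formulation with this property is
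\[
   \nu(w)\ =\ \ell(\sigma)\ -\ \sum_{p=1}^n d(p)\,.
\]
Here $\sigma$ is the longest permutation in the coset of $w$, and $d(p)+1$ is the length of a longest decreasing subsequence of $\sigma$ that starts in position $p$. The minimum is attained by a complete intersection of trilinear equations with no extraneous solutions. The lower bound extends to arbitrary polynomial equations, where each variable saved must be paid for by one extra degree.

For bilinear equations we give a complete intersection with $\mu(w)\leq 2\nu(w)$ new variables, where $\mu(w)$ is the matching number of an explicit bipartite graph. It is never larger than the formulations of~\cite{HHS,HS}, and its size may grow linearly where theirs grow quadratically. Among square bilinear formulations it is optimal whenever $\mu(w)\leq\nu(w)+1$, and it is always optimal among those that respect the torus action. Examples show that the bilinear minimum can be larger than $\nu(w)$ and can be smaller than $\mu(w)$. We do not determine it in general.

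Pechenik, Speyer, and Weigandt~\cite{PSW} proved that $\nu(w)$ is the regularity of the matrix Schubert variety. Their proof joins any permutation in two-sided weak order to a dominant permutation with the same Rajchgot index~\cite[Thm.~5.8]{PSW}. The forest that we use is an explicit choice of such a permutation, and our equations describe a chart of the resulting partial Bott--Samelson resolution. The lower bound comes from bounding the linear spaces and lines in a matrix Schubert variety. For a single rank condition, the largest linear spaces were found by Flanders~\cite{Flanders}.

Section~\ref{S:background} fixes coordinates and defines formulations. Section~\ref{S:optimal} constructs the optimal formulation and proves the lower bound. Section~\ref{S:bilinear} treats bilinear equations, and Section~\ref{S:compare} compares sizes with the earlier formulations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
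\section{Formulations of Schubert varieties}\label{S:background}

We work over $\C$ and follow the notation of~\cite{HS}.

\subsection{Schubert varieties and matrices}
A sequence $\adot\colon 0<a_1<\dotsb<a_s<n$ cuts $[n]=\{1,\dotsc,n\}$ into $s{+}1$ consecutive \emph{blocks}. Let $W^\adot$ be the set of permutations that increase on each block. For $w\in W^\adot$ and a complete flag $\Fdot$, the Schubert variety $X_w\Fdot\subset\Fl(\adot;n)$ consists of the flags $E_{a_1}\subset\dotsb\subset E_{a_s}\subset\C^n$ with
\[
   \dim (F_i\cap E_{a_j})\ \geq\ \#\{k\leq a_j\mid w(k)\leq i\}\qquad\text{for all } i,j\,.
\]
Its dimension is the number $\ell(w)$ of inversions of $w$, and we write $|w|$ for its codimension.

Throughout, $\sigma$ is the permutation obtained by reversing $w$ on each block. The preimage of $X_w\Fdot$ in the manifold of complete flags is $X_\sigma\Fdot$. Define a partial order on $[n]$ by
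\[
   p\prec i\quad\Longleftrightarrow\quad p<i\ \text{ and }\ \sigma(p)>\sigma(i)\,.
\]
A \emph{box} is a pair $(i,j)$ with $j<i$ and $\sigma(j)<\sigma(i)$. Boxes correspond to incomparable pairs, so the set $D$ of boxes has $\binom n2-\ell(\sigma)=|w|$ elements. For a box $(i,j)$, set
\[
   P(i,j)\ :=\ \{p\mid p\prec i\text{ and }p\prec j\}\ =\ \{p\leq j\mid \sigma(p)\geq\sigma(i)\}\,.
\]
These sets are nested when $i$ is fixed, and also when $j$ is fixed.

Choose linear forms $f_1,\dotsc,f_n$ such that $f_{i+1},\dotsc,f_n$ define $F_i$. Represent $\Edot$ by a \emph{Stiefel matrix}, whose first $a_j$ columns $e_1,\dotsc,e_{a_j}$ span $E_{a_j}$. It is convenient to allow $n$ columns, although our equations will involve only the first $a_s$. We use the linear coordinates
\begin{equation}\label{Eq:z}
    z_{ij}\ :=\ f_{\sigma(i)}(e_j)\,.
\end{equation}
Let $z^{i,j}$ be the submatrix of $z$ with rows $\{k\mid\sigma(k)\geq\sigma(i)\}$ and columns $\{k\mid k\leq j\}$. The \emph{matrix Schubert variety} $Y=Y_w$ is the set of $n\times n$ matrices such that the rank of each $z^{i,j}$ is at most the number of indices that label both a row and a column of $z^{i,j}$. For a box, these indices form $P(i,j)$. We have $\Edot\in X_w\Fdot$ if and only if $z\in Y$.

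The variety $Y$ is irreducible of codimension $|w|$, and its ideal is generated by minors in the first $a_s$ columns~\cite{Fulton}. It is the closure of $B_0B_3$, where $B_3$ is the group of invertible upper triangular matrices and $B_0$ is the group of invertible matrices $b$ with $b_{ij}=0$ unless $\sigma(i)\leq\sigma(j)$. In particular, the identity matrix $I$ lies in the dense orbit of $B_0\times B_3$ on $Y$. Also, $Y$ has rational singularities, so it is normal and Cohen--Macaulay (\cite{Ramanathan}; see~\cite[\S2.4]{KM}).

The \emph{depth} $d(p)$ of $p\in[n]$ is the largest $d$ for which there is a chain $p\prec p_1\prec\dotsb\prec p_d$. Set
\begin{equation}\label{Eq:nu}
   \nu(w)\ :=\ \ell(\sigma)-\sum_{p=1}^n d(p)\,.
\end{equation}
The permutation $k\mapsto n{+}1{-}\sigma(k)$ has $|w|$ inversions and has Rajchgot index $\binom n2-\sum_p d(p)$. Thus~\cite[Thm.~1.1]{PSW} reads as follows.

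\begin{proposition}[Pechenik, Speyer, and Weigandt]\label{P:PSW}
The Castelnuovo--Mumford regularity of the coordinate ring of $Y_w$ is $\nu(w)$.
\end{proposition}

\subsection{Formulations}

\begin{definition}\label{D:formulation}
A \emph{formulation} of $X_w\Fdot$ is a finite list $\Phi$ of polynomials in $z$ and in \emph{lifting variables} $\alpha=(\alpha_1,\dotsc,\alpha_m)$ whose zero set $Z$ projects onto a dense subset of $Y_w$. It is \emph{linear} if each polynomial has degree at most one in $z$, and \emph{bilinear} if each also has degree at most one in $\alpha$.

A point of $Y_w$ is \emph{regular} if it has exactly one preimage in $Z$, and at that preimage the Jacobian matrix of $\Phi$ has rank $m+|w|$ and $\partial\Phi/\partial\alpha$ has rank $m$. A formulation is \emph{square} if it has $m+|w|$ equations and a general point of $Y_w$ is regular.
\end{definition}

The formulations of~\cite{HHS,HS} are square and bilinear. Through~\eqref{Eq:z}, a formulation may be used on any family of Stiefel matrices. This is what a Schubert problem requires. Recall that this is a list $w_1,\dotsc,w_r\in W^\adot$ whose codimensions sum to $\dim\Fl(\adot;n)$. It is solved in the affine space $\calX_{w_1}$ of $n\times a_s$ echelon matrices, which parametrizes the open cell of $X_{w_1}\Fdot^1$.

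\begin{lemma}\label{L:problem}
For $i=2,\dotsc,r$, take a square formulation of $X_{w_i}\Fdot^i$ that has $m_i$ lifting variables and involves only the first $a_s$ columns. If the linear forms defining these flags are general, then on $\calX_{w_1}$ these formulations give a system of $\ell(w_1)+m_2+\dotsb+m_r$ equations in as many variables. Its solutions are nonsingular and correspond bijectively to the points of $X_{w_1}\Fdot^1\cap\dotsb\cap X_{w_r}\Fdot^r$.
\end{lemma}

\begin{proof}
The count holds because $|w_2|+\dotsb+|w_r|=\ell(w_1)$. The group $GL_n$ acts transitively on $n\times a_s$ matrices of full rank and on flags. By Kleiman's theorem~\cite{Kleiman}, the intersection of Schubert varieties lies in the open cell, and $\calX_{w_1}$ meets general translates of the $Y_{w_i}$ transversally, in points that are smooth and regular on each. Such a point lifts uniquely. At the lift, the kernel of the Jacobian of the $i$th formulation projects isomorphically to the tangent space of $Y_{w_i}$. By transversality, the Jacobian of the whole system has zero kernel.
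\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An optimal lifted square formulation}\label{S:optimal}

\subsection{The forest formulation}
A \emph{level} is the set of elements of $[n]$ of a given depth. It is an antichain, so any two of its elements $j<i$ form a box $(i,j)$. When $d(p)>0$, let the \emph{parent} $p^+$ be the largest integer $q$ with $p\prec q$ and $d(q)=d(p)-1$. This makes $[n]$ into a forest whose roots are the elements of depth zero, and in which $p$ has exactly $d(p)$ (proper) ancestors.

Draw the roots, and the children of each vertex, in increasing order from left to right. For distinct $i,j$, write $j\lhd i$ if neither is an ancestor of the other and $j$ is to the left of $i$. That is, where the paths from the roots to $j$ and to $i$ first differ, the path to $j$ has the smaller entry. This relation is transitive, and it persists when $i$ or $j$ is replaced by a descendant.

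\begin{lemma}\label{L:left}
If $(i,j)$ is a box, then $j\lhd i$.
\end{lemma}

\begin{proof}
We use induction on $d(i)+d(j)$, the case of two roots being clear.

Suppose that $d(i)>d(j)$. Then $j<i<i^+$, and $j\not\prec i^+$ because $d(j)\leq d(i^+)$. So $(i^+,j)$ is a box, whence $j\lhd i^+$ and $j\lhd i$.

Suppose that $d(j)>d(i)$. Then $\sigma(j^+)<\sigma(j)<\sigma(i)$, and $i\not\prec j^+$ because $d(i)\leq d(j^+)$. So $(i,j^+)$ is a box, whence $j^+\lhd i$ and $j\lhd i$.

Finally, suppose that $d(i)=d(j)>0$. If $i^+<j^+$, then $i<j^+$ and $\sigma(j^+)<\sigma(i)$, so that $i\prec j^+$, contrary to the choice of $i^+$. Thus either $i^+=j^+$ or $(i^+,j^+)$ is a box. In both cases $j\lhd i$.
\end{proof}

Let $E_{ij}$ be the matrix units. Form the matrices of lifting variables
\[
  U\ :=\ I+\sum_{j\lhd i,\ j\prec i}u_{ij}E_{ij}
  \qquad\text{and}\qquad
  V\ :=\ I+\sum_{j\lhd i,\ i\prec j}v_{ij}E_{ij}\,.
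\]
The first modifies the linear forms $f_i$, and the second modifies the vectors $e_j$. The \emph{forest formulation} is the system
\begin{equation}\label{Eq:forest}
    (UzV)_{ij}\ =\ 0\qquad\text{for all } j\lhd i\,.
\end{equation}
Each equation has degree at most one in each of $u$, $z$, and $v$.

\begin{theorem}\label{T:forest}
The system~\eqref{Eq:forest} is a square linear formulation of $X_w\Fdot$ with $\nu(w)$ lifting variables. Its zero set is isomorphic to an affine space, and it involves only the first $a_s$ columns of $z$.
\end{theorem}

We give an example before the proof.

\begin{example}\label{Ex:cubic}
Let $w=1248\,3567$, so that $X_w\Fdot$ consists of the $E\in\Gr(4;8)$ that contain $F_2$ and meet $F_4$ in dimension at least three. Here $\sigma=8421\,7653$ has $17$ inversions and the depths are $4,2,1,0,3,2,1,0$, so $\nu(w)=4$. The forest consists of two paths, which read $4,3,2$ and $8,7,6,5,1$ from their roots. The equations say that the five linear forms
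\[
   f_3+uf_4,\quad f_5,\quad f_6,\quad f_7,\quad f_8
\]
vanish on the three vectors $e_j+v_je_1$, for $j=2,3,4$. These are $15$ equations with four lifting variables, for a variety of codimension $11$. \hfill$\diamond$
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:forest}]
There are $\binom n2-\sum_p d(p)=|w|+\nu(w)$ pairs with $j\lhd i$. By Lemma~\ref{L:left}, $|w|$ of them are boxes. Each of the other $\nu(w)$ is a comparable pair and carries one lifting variable.

Let $L$ be the space of matrices whose $(i,j)$ entry vanishes whenever $j\lhd i$. The map $(u,v,z)\mapsto(u,v,UzV)$ is an automorphism of affine space that turns the equations into coordinates. Hence their Jacobian has full rank everywhere, and $Z\simeq\C^{\nu(w)}\times L$. We show that $Z$ projects birationally to $Y$.

Consider four total orders on $[n]$:
\begin{align*}
  j<_0 i&\quad\text{if } \sigma(j)<\sigma(i)\,,&
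  j<_1 i&\quad\text{if $j\lhd i$ or $j$ is an ancestor of $i$}\,,\\
  j<_3 i&\quad\text{if } j<i\,,&
  j<_2 i&\quad\text{if $j\lhd i$ or $j$ is a descendant of $i$}\,.
\end{align*}
By Lemma~\ref{L:left}, they all agree on a box. If $j\prec i$, then $i<_0j$ and $j<_3i$, and the pair changes order exactly once along $<_0,<_1,<_2,<_3$. It does so at the first step if $j\lhd i$, at the second if $i$ is an ancestor of $j$, and at the third if $i\lhd j$.

Let $G^k$ be the coordinate flag given by the order $<_k$. Its stabilizer $B_k$ consists of the invertible $b$ with $b_{ij}=0$ unless $i\leq_kj$, which agrees with our earlier notation. Let $O_{kl}$ be the $GL_n$-orbit of $(G^k,G^l)$. The length of this relative position is the number of pairs on which $<_k$ and $<_l$ differ, so the length of $O_{03}$ is the sum of the lengths of $O_{01}$, $O_{12}$, and $O_{23}$. By a basic property of the Bruhat decomposition~\cite[\S1.2]{DL}, a pair $(H_0,H_3)$ then lies in $O_{03}$ if and only if there are flags $H_1,H_2$ with $(H_{k-1},H_k)\in O_{k-1,k}$ for $k=1,2,3$, and these flags are unique.

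Apply this to $(H_0,H_3)=(G^0,zG^3)$ for an invertible matrix $z$. This pair lies in $O_{03}$ exactly when $z\in B_0B_3$. The free entries of $U$ are the $(i,j)$ with $i<_0j$ and $j<_1i$. So the matrices $U$ form a group that acts simply transitively on the Schubert cell $B_0G^1$. In the same way, the matrices $V$ act simply transitively on $B_3G^2$. The first and third conditions therefore say that $H_1=U^{-1}G^1$ and $H_2=zVG^2$ for unique $U$ and $V$, and the second then says that $UzV\in B_1B_2$. Consequently,
\begin{equation}\label{Eq:open}
   \{(u,v,z)\mid UzV\in B_1B_2\}\ \longrightarrow\ B_0B_3\,,\qquad (u,v,z)\longmapsto z\,,
\end{equation}
is a bijection.

If $j\lhd i$ and $k\leq_2j$, then $k\lhd i$ and so $k<_1i$. This shows that $B_1B_2\subset L$. Both have dimension $\binom{n+1}2+\sum_pd(p)$, so $B_1B_2$ is open and dense in $L$. Thus the source of~\eqref{Eq:open} is open and dense in $Z$. It follows that $Z$ maps birationally to $Y$, and so a general point of $Y$ is regular.

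Lastly, if $j>a_s$, then $j\prec i$ for every $i>j$. So $j$ is the largest element of its level, as is each of its ancestors, and $j\lhd i$ never holds. As $V$ is upper triangular, the equations involve only the first $a_s$ columns.
\end{proof}

\subsection{The lower bound}
The next theorem assumes nothing about the number or the shape of the equations.

\begin{theorem}\label{T:lower}
Suppose that a formulation of $X_w\Fdot$ has $m$ lifting variables, and that its equations have degrees $\delta_1,\dotsc,\delta_e$ in $z$. Then
\begin{equation}\label{Eq:lower}
   m+\sum_{k=1}^e\max(\delta_k-1,0)\ \geq\ \nu(w)
   \qquad\text{and}\qquad
   \sum_{k=1}^e\delta_k\ \geq\ |w|+\nu(w)\,.
\end{equation}
In particular, among all linear formulations, square or not, the forest formulation has the fewest variables and the fewest equations.
\end{theorem}

The proof rests on the following lemma. It is a form of the familiar principle that the canonical class bounds the dimension of a covering family of rational curves.

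\begin{lemma}\label{L:lines}
Let $C\subset\C^N$ be a closed irreducible cone with rational singularities, whose coordinate ring has regularity $\rho$. For general $z\in C$, the set
\[
   \Lambda_z\ :=\ \{y\in\C^N\mid z+ty\in C\text{ for all }t\in\C\}
\]
has dimension at most $\dim C-\rho$.
\end{lemma}

\begin{proof}
Let $c=\dim C$. The coordinate ring is Cohen--Macaulay, so its canonical module begins in degree $c-\rho$. It is normal, so this module consists of the regular $c$-forms on the smooth locus. Hence there is a nonzero $c$-form $\omega$ that is homogeneous of degree $c-\rho$ under scaling. As the singularities are rational, $\omega$ extends to a regular form on a resolution of $C$.

Take a component of $\{(z,y)\mid z\in C,\ y\in\Lambda_z\}$ that dominates $C$. Let $H$ be its smooth locus and $c+\gamma$ its dimension. We must show that $\gamma\leq c-\rho$. The map
\[
   \varphi\colon H\times\C^2\longrightarrow C\,,\qquad (z,y,t_0,t_1)\longmapsto t_0z+t_1y\,,
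\]
is dominant and lifts to the resolution outside a set of codimension two. Therefore $\varphi^*\omega$ is regular on $H\times\C^2$.

Fix a general $(z,y)\in H$. Then $C$ is smooth at $z$, $\omega_z\neq0$, and $T_{(z,y)}H\to T_zC$ is surjective. Let $(0,y_1),\dotsc,(0,y_\gamma)$ be a basis of its kernel. Differentiating $\varphi$ shows that $ty_k\in T_{z+ty}C$ for small $t$, so $y_k\in T_zC$ by continuity. Choose further tangent vectors $(z_k,y_k)$ to $H$, for $\gamma<k\leq c$, such that $y_1,\dotsc,y_\gamma,z_{\gamma+1},\dotsc,z_c$ is a basis of $T_zC$.

Evaluating $\varphi^*\omega$ on these $c$ tangent vectors gives a polynomial $h(t_0,t_1)$, homogeneous of degree $c-\rho$. For small $t$,
\[
   h(1,t)\ =\ t^\gamma\,\omega_{z+ty}(y_1,\dotsc,y_\gamma,\,z_{\gamma+1}+ty_{\gamma+1},\dotsc,z_c+ty_c)\,,
\]
and the second factor is nonzero at $t=0$. Thus $\gamma\leq c-\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
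Let $(z,\alpha)$ be a general point of a component of $Z$ that dominates $Y$. The set $\{z'\mid\Phi(z',\alpha)=0\}$ lies in $Y$ and has dimension at least $\dim Y-m$ at $z$.

Expand $\Phi_k(z+ty,\alpha)$ in powers of $t$. The coefficients of $t,\dotsc,t^{\delta_k}$ are homogeneous polynomials in $y$, and their common zeros, over all $k$, lie in $\Lambda_z$. Hence $\dim\Lambda_z\geq n^2-\sum_k\delta_k$. The coefficients of $t$ alone define a linear space that contains the tangent space at $z$ to the set above. Cutting it by the remaining coefficients gives
\[
   \dim\Lambda_z\ \geq\ \dim Y-m-\sum_k\max(\delta_k-1,0)\,.
\]
By Lemma~\ref{L:lines} and Proposition~\ref{P:PSW}, $\dim\Lambda_z\leq\dim Y-\nu(w)$. Both inequalities follow.
\end{proof}

\subsection{Formulations in a single chart}
Definition~\ref{D:formulation} asks for equations that are valid for all Stiefel matrices. One might hope to do better with equations tailored to the usual affine chart of the flag manifold, whose points are block lower unitriangular matrices. Let $X$ be the part of $X_w\Fdot$ in this chart, for a general flag $\Fdot$. Define formulations of $X$ as before, with $X$ in place of $Y$ and the coordinates of the chart in place of $z$.

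\begin{theorem}\label{T:chart}\leavevmode
\begin{enumerate}
\item On the manifold of complete flags, every formulation of $X$ satisfies~\eqref{Eq:lower}. The least number of lifting variables in a linear formulation of $X$ is $\nu(w)$.
\item On a Grassmannian, $X$ becomes a cone after an affine change of coordinates. The least number of lifting variables in a linear formulation of $X$ is the regularity of this cone.
\end{enumerate}
In both cases the minimum is attained by a square formulation.
\end{theorem}

\begin{proof}
A general flag is the image of the standard flag under a lower unitriangular matrix, and such a matrix acts on either chart by an affine automorphism. So we may assume that $\Fdot$ is standard.

(1) As in Lemma~\ref{L:problem}, the forest formulation for a general choice of forms restricts to a square formulation on the chart. For the lower bound, put the rows of $z$ back in their natural order. Let $\frakn$ be the space of strictly lower triangular matrices, so that $X=Y\cap(I+\frakn)$ as schemes. Consider the schemes
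\[
   H\ :=\ Y\cap\frakn\qquad\text{and}\qquad C\ :=\ Y\cap(\C I+\frakn)\,.
\]
By~\cite[Thm.~B]{KM}, the ideal of $Y$ has an initial ideal generated by squarefree monomials in the entries strictly below the diagonal. By Buchberger's criterion, the same monomials generate an initial ideal of $H$ in $\frakn$. So $H$ has codimension $|w|$ in $\frakn$, and it has a Gr\"obner degeneration to a reduced union of coordinate subspaces. Such a union is Du Bois~\cite{KK}, and Du Bois singularities deform~\cite{KS1}, so $H$ is Du Bois.

As $Y$ is Cohen--Macaulay, any basis of the linear forms vanishing on $\frakn$ is a regular sequence on $Y$. Thus $C$ has regularity $\nu(w)$, and $H$ is a Cartier divisor in $C$. The complement $C\smallsetminus H\simeq\C^*\times X$ is integral and has rational singularities, so $C$ is integral. Kov\'acs and Schwede~\cite{KS2} proved that if a Cartier divisor is Du Bois and its complement has rational singularities, then so does the whole variety. Hence Lemma~\ref{L:lines} applies to $C$.

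Let $z\in X$ be general. If $y\in\frakn$ is the direction of a line in $X$ through $z$, then $y+\C z\subset\Lambda_z$. So these directions form a set of dimension at most $\dim X-\nu(w)$. The proof of Theorem~\ref{T:lower} now applies, with $\frakn$ in place of the space of all matrices.

(2) For $\Gr(k;n)$, the chart is the space of $(n{-}k)\times k$ matrices. Here $X$ is closed, irreducible, and stable under multiplication on either side by invertible upper triangular matrices. So it is the matrix Schubert variety of a partial permutation, and its product with some affine space is a variety $Y_{w'}$, up to the order of the coordinates~\cite{Fulton}. The two have the same regularity. A formulation of $X$ is one of $Y_{w'}$, and a square formulation of $Y_{w'}$ gives one of $X$ when the extra coordinates are set to general constants. Now apply Theorems~\ref{T:forest} and~\ref{T:lower}.
\end{proof}

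We do not determine the minimum for a single chart of the other flag manifolds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bilinear formulations}\label{S:bilinear}

\subsection{The two-sided formulation}
Cubic terms arise in~\eqref{Eq:forest} when one entry is cleared by row and column operations together. To avoid them, we assign each box either to its row or to its column.

Let $\Gamma_w$ be the following bipartite graph. Its \emph{row vertices} are the pairs $(i,q)$ with $q\prec i$, and its \emph{column vertices} are the pairs $(p,j)$ with $p\prec j$. For each box $(i,j)$ and all $p,q\in P(i,j)$, an edge joins $(i,q)$ to $(p,j)$. Let $\mu(w)$ be the least size of a vertex cover of $\Gamma_w$. By K\"onig's theorem it is also the largest size of a matching, and a smallest cover may be found in polynomial time.

Each box $(i,j)$ contributes a complete bipartite subgraph. So a smallest cover contains all the $(i,p)$ with $p\in P(i,j)$, or all the $(p,j)$ with $p\in P(i,j)$. Call $(i,j)$ a \emph{row box} or a \emph{column box} accordingly, choosing either if both hold. Let $R_i$ be the union of the $P(i,j)$ over the row boxes in row $i$, and let $C_j$ be the union over the column boxes in column $j$. By minimality, $\sum_i|R_i|+\sum_j|C_j|=\mu(w)$. The \emph{two-sided formulation} is
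\begin{equation}\label{Eq:twosided}
\begin{aligned}
   z_{ij}+\sum_{p\in R_i}u_{ip}z_{pj}\ &=\ 0&\qquad&\text{if $j\in R_i$ or $(i,j)$ is a row box,}\\
   z_{ij}+\sum_{p\in C_j}z_{ip}v_{pj}\ &=\ 0&&\text{if $i\in C_j$ or $(i,j)$ is a column box.}
\end{aligned}
\end{equation}
As every box $(i,j)$ has $j\leq a_s$, this involves only the first $a_s$ columns.

\begin{theorem}\label{T:twosided}
The system~\eqref{Eq:twosided} is a square bilinear formulation of $X_w\Fdot$ with $\mu(w)$ lifting variables, and $\nu(w)\leq\mu(w)\leq2\nu(w)$.
\end{theorem}

Call a system \emph{triangular} if the entries of $z$ can be ordered so that each equation is the sum of one entry and a polynomial in $\alpha$ and the earlier entries, with a different leading entry for each equation.

\begin{lemma}\label{L:triangular}
Suppose that a triangular system of $m+|w|$ bilinear equations with $m$ lifting variables has a solution for every $z\in Y$ near $I$, and only one for $z=I$. Then it is a square formulation, and $I$ is regular.
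\end{lemma}

\begin{proof}
The Jacobian has full rank everywhere, and $Z$ is an affine space of dimension $\dim Y$. The closure of its projection is irreducible and contains $Y$, so it equals $Y$. The equations are linear in $\alpha$. Their coefficient matrix has rank $m$ at $I$, and hence at a general point of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:twosided}]
There are $\mu(w)+|w|$ equations. They are triangular if we order the entries first by decreasing $\sigma(i)$ and then by increasing $j$. For $z=I$ they force $u=v=0$.

Let $z\in Y$ be near $I$. If row $i$ has a row box, let $(i,j)$ be the one with $j$ largest, so that $R_i=P(i,j)$. The matrix $z^{i,j}$ has rank at most $|R_i|$, and its rows indexed by $R_i$ are independent. So its row $i$ is a combination of these, which solves the equations of the first kind for this $i$. Columns are treated in the same way, and Lemma~\ref{L:triangular} applies. Theorem~\ref{T:lower} then gives $\nu(w)\leq\mu(w)$.

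For the last inequality, let $r_i$ count the variables in row $i$ of $U$, and let $c_j$ count those in column $j$ of $V$, in the forest formulation. Let $(i,j)$ be a box and $p\in P(i,j)$. As $p$ is not an ancestor of $j$, either $j\lhd p$, or $p\lhd j$, or $p$ is a descendant of $j$. In the last two cases $p\lhd i$, by Lemma~\ref{L:left}. So $v_{pj}$ or $u_{ip}$ is a variable, and $|P(i,j)|\leq r_i+c_j$. Cover the edges from this box by row vertices if $r_i\geq c_j$, and by column vertices otherwise. As the sets $P(i,j)$ in a row or column are nested, this uses at most $\sum_i2r_i+\sum_j2c_j=2\nu(w)$ vertices.
\end{proof}

\subsection{Optimality}
The diagonal matrices act on $Y$ by conjugation, fixing $I$, and $z_{ij}$ has weight $\epsilon_i-\epsilon_j\in{\mathbb Z}^n$. Say that a formulation is \emph{homogeneous} if $I$ is regular and the lifting variables can be given weights in ${\mathbb Z}^n$ that make every equation homogeneous. The system~\eqref{Eq:twosided} is homogeneous.

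\begin{theorem}\label{T:bilinear}
Suppose that a square bilinear formulation of $X_w\Fdot$ has $m$ lifting variables.
\begin{enumerate}
\item If it is homogeneous, then $m\geq\mu(w)$.
\item If $m=\nu(w)$, then $\mu(w)=\nu(w)$.
\end{enumerate}
In particular, if $\mu(w)\leq\nu(w)+1$, then no square bilinear formulation is smaller than~\eqref{Eq:twosided}.
\end{theorem}

\begin{example}
In Example~\ref{Ex:cubic}, the boxes are the $(i,j)$ with $5\leq i\leq7$ and $2\leq j\leq4$, for which $P(i,j)=\{1\}$, together with $(8,3)$ and $(8,4)$, for which $P(i,j)=\{1,2\}$. The non-isolated row vertices are $(5,1)$, $(6,1)$, $(7,1)$, $(8,1)$, $(8,2)$, and they may be matched with $(1,2)$, $(1,3)$, $(1,4)$, $(2,3)$, $(2,4)$. So $\mu(w)=5$. Four lifting variables suffice for a square trilinear formulation, but a square bilinear one needs five. \hfill$\diamond$
\end{example}

The proof compares Taylor expansions at $I$. Second-order terms were used in this way for determinantal complexity by Mignon and Ressayre~\cite{MR}, and a symmetry hypothesis by Landsberg and Ressayre~\cite{LR}. We also need the terms of third order.

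For a box $(i,j)$ with $P=P(i,j)$, the rank condition on $z^{i,j}$ gives $z_{ij}=z_{iP}\,(z_{PP})^{-1}z_{Pj}$ on $Y$ near $I$. These $|w|$ equations have independent linear parts. So the entries $y_{ij}$ of $z-I$ with $(i,j)\notin D$ are local coordinates on $Y$, and each box has an expansion $z_{ij}=Q_{ij}-T_{ij}+\dotsb$ with
\[
   Q_{ij}\ :=\ \sum_{p\in P(i,j)}y_{ip}\,y_{pj}\,,\qquad
   T_{ij}\ :=\ \sum_{\substack{p,q\in P(i,j)\\ (p,q)\notin D}}y_{ip}\,y_{pq}\,y_{qj}\,.
\]
The $Q_{ij}$ give the second fundamental form of $Y$, as computed in~\cite[Lem.~5.1]{LPY}.

\begin{lemma}\label{L:local}
Suppose that $I$ is regular for a square bilinear formulation, and translate $\alpha$ so that it vanishes over $I$. Then near $I$ each lifting variable is a function $\alpha_l=\alpha'_l+\alpha''_l+\dotsb$ on $Y$, where $\alpha'_l$ is linear and $\alpha''_l$ is quadratic in $y$. There are linear forms $c_{ijl}$, and quadratic forms $g_{ijl}$ in the span of all the $Q$'s, such that for each box
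\begin{equation}\label{Eq:QT}
   Q_{ij}\ =\ \sum_l c_{ijl}\,\alpha'_l\,,\qquad
   -T_{ij}\ =\ \sum_l\bigl(c_{ijl}\,\alpha''_l+g_{ijl}\,\alpha'_l\bigr)\,.
\end{equation}
Moreover, $T_{ij}$ lies in the ideal $J$ generated by $\alpha'_1,\dotsc,\alpha'_m$.
\end{lemma}

\begin{proof}
At the point over $I$, the set $Z$ is smooth of dimension $\dim Y$ and is immersed in $Y$. So it is locally the graph of a map on $Y$. Each equation is a linear form in $(z-I,\alpha)$ plus a bilinear form in $z-I$ and $\alpha$. The linear parts span the forms vanishing on the tangent space of $Z$. These include $z_{ij}$ for each box, and $\alpha_l-\alpha'_l$ for each $l$. Thus each of these agrees on $Z$ with a bilinear form in $z-I$ and $\alpha$. For $z_{ij}$, the terms of degrees two and three give~\eqref{Eq:QT}. For $\alpha_l-\alpha'_l$, the terms of degree two give $\alpha''_l\in J$, and so $T_{ij}\in J$.
\end{proof}

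We need two combinatorial facts. The first gives a largest matching whose edges correspond to terms of the $T_{ij}$.

\begin{lemma}\label{L:matching}
The graph $\Gamma_w$ has a matching with $\mu(w)$ edges, none of which joins a row vertex $(i,q)$ to a column vertex $(p,j)$ with $(p,q)\in D$.
\end{lemma}

\begin{proof}
Write $[i,j]_p$ for the edge joining $(i,p)$ to $(p,j)$, and call such edges \emph{straight}. Among the largest matchings, let $M$ have the most straight edges. Suppose that an edge of $M$ joins $(i_0,q)$ to $(p,j_0)$ with $(p,q)\in D$. Let $S=\{k\mid p\prec k\text{ and }q\prec k\}$, which contains $i_0$ and $j_0$. As $q<p$ and $\sigma(q)<\sigma(p)$, every box $(i,j)$ satisfies
\begin{equation}\label{Eq:S}
   (i\in S\text{ and }p\prec j)\ \Rightarrow\ j\in S\,,\qquad
   (j\in S\text{ and }q\prec i)\ \Rightarrow\ i\in S\,.
\end{equation}
Starting from $i_0$, follow straight edges of $M$ for as long as possible in the pattern
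\[
   [i_0,j_1]_p\,,\quad [i_1,j_1]_q\,,\quad [i_1,j_2]_p\,,\quad [i_2,j_2]_q\,,\quad\dotsc\,.
\]
The $i_k$ are distinct and the $j_k$ are distinct, because $M$ is a matching in which $(i_0,q)$ and $(p,j_0)$ lie on no straight edge. By~\eqref{Eq:S}, all these indices lie in $S$.

Replace the original edge by $[i_0,j_0]_p$, and interchange the subscripts $p$ and $q$ along the sequence. The new edges are straight and cover the same vertices as the old, with one exception at the last index reached. Either $(i_t,p)$ is covered in place of $(i_t,q)$, or $(q,j_t)$ in place of $(p,j_t)$. If the newly covered vertex lies on an edge of $M$, then that edge is not straight, as the sequence stopped. Move its endpoint to the vacated vertex, which by~\eqref{Eq:S} gives an edge of $\Gamma_w$. We obtain a largest matching with more straight edges, a contradiction.
\end{proof}

Call a box $(i,j)$ a \emph{rook} if $j$ and $i$ are consecutive elements of a level. No two rooks share a row or a column. They correspond to the dark clouds of Pan and Yu~\cite{PY}, and the next lemma is a form of their formula for the Rajchgot index.

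\begin{lemma}\label{L:rooks}
The sum of $|P(i,j)|$ over all rooks $(i,j)$ is $\nu(w)$.
\end{lemma}

\begin{proof}
Fix $p$. The set $\{i\mid p\prec i\}$ meets exactly the $d(p)$ levels of depth less than $d(p)$. As $\sigma$ increases on a level, it meets each of them in consecutive elements. So $p\in P(i,j)$ for exactly $\#\{i\mid p\prec i\}-d(p)$ rooks. Now sum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bilinear}]
Substituting $z\mapsto bzb'$ with $(b,b')\in B_0\times B_3$ gives another square bilinear formulation. So in both parts we may assume that $I$ is regular and use Lemma~\ref{L:local}. Let $M$ be the matching of Lemma~\ref{L:matching}.

Consider an edge of $M$ joining $(i,q)$ to $(p,j)$ with $p\neq q$. Then $i,j,p,q$ are distinct and $y_{ip}y_{pq}y_{qj}$ is a term of $T_{ij}$. Its quadratic factors have weights
\begin{equation}\label{Eq:weights}
   \epsilon_i-\epsilon_q\,,\qquad \epsilon_p-\epsilon_j\,,\qquad \epsilon_i+\epsilon_q-\epsilon_p-\epsilon_j\,.
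\end{equation}
None is the weight of a box, so none of these factors occurs in any $g_{ijl}$. By~\eqref{Eq:QT},
\begin{equation}\label{Eq:occurs}
   y_{ip}\,y_{pq}\,y_{qj}\ \text{ occurs in }\ c_{ijl}\,\alpha''_l\ \text{ for some } l\,.
\end{equation}

(1) The torus acts on $Z$ and fixes the unique point over $I$. So the translation in Lemma~\ref{L:local} affects only variables of weight zero, and every monomial in the expansion of $\alpha_l$ has the weight of $\alpha_l$. For an edge of $M$ with $p\neq q$, some lifting variable therefore has one of the weights~\eqref{Eq:weights}. For an edge with $p=q$, the term $y_{ip}y_{pj}$ of $Q_{ij}$ shows that some lifting variable has one of the first two weights. Each such weight determines its edge of $M$: the first two name a vertex, and the third names both, since $q<i$ and $p<j$. Hence $m\geq|M|=\mu(w)$.

(2) Suppose that $m=\nu(w)$. We proceed in three steps.

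\emph{Step 1: the ideal $J$ is generated by variables.}
Let $Q$ be the sum of the $Q_{ij}$ over the rooks. By Lemma~\ref{L:rooks}, it is a sum of $m$ monomials in $2m$ distinct variables. By~\eqref{Eq:QT}, $Q=\sum_lc_l\alpha'_l$ for some linear forms $c_l$. The partial derivatives of $Q$ lie in the span of the $2m$ forms $c_l,\alpha'_l$. So the $\alpha'_l$ are independent and involve only the variables of $Q$. In particular, $J$ is prime and is preserved by each $\partial/\partial y_{pp}$. Differentiating $T_{ij}\in J$ gives
\begin{equation}\label{Eq:cover}
   y_{ip}\in J\quad\text{or}\quad y_{pj}\in J\,,\qquad\text{for every box $(i,j)$ and $p\in P(i,j)$.}
\end{equation}
Thus $J$ is generated by a set $K$ of variables, exactly one from each monomial of $Q$. After a linear change of the lifting variables, the $\alpha'_l$ are the elements of $K$.

The set $K$ never contains both $y_{pq}$ and $y_{qp}$. If it did, with $q\prec p$ say, then these would occur in monomials $y_{pq}y_{qj}$ and $y_{iq}y_{qp}$ of $Q$, where $(p,j)$ and $(i,p)$ are rooks. Then $(i,j)$ would be a box with $q\in P(i,j)$ and $y_{iq},y_{qj}\notin K$, contrary to~\eqref{Eq:cover}.

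\emph{Step 2: each monomial of $\alpha''_l$ has the weight of $\alpha'_l$ or is a product of two elements of $K$.}
For $(b,b')\in B_0\times B_3$ near the identity, apply Step~1 after the substitution $z\mapsto bzb'$. It shows that $b^{-1}(\ker d\alpha_{bb'})(b')^{-1}$ is a coordinate subspace. This subspace varies continuously, so it is a constant $N$, and $\ker d\alpha_{bb'}=bNb'$. The diagonal matrices lie in $B_0\cap B_3$, so conjugation by a diagonal matrix $t$ near $I$ preserves the distribution $\ker d\alpha$ near $I$. Hence $\alpha_l(tzt^{-1})$ is locally constant on the fibers of the submersion $\alpha$, and is therefore a power series in $\alpha_1,\dotsc,\alpha_m$. The linear term of this series is $\chi(t)\alpha_l$, where $\chi$ is the character of the variable $\alpha'_l$. Comparing quadratic terms shows that $\alpha''_l(tyt^{-1})-\chi(t)\alpha''_l(y)$ is a quadratic form in the elements of $K$. The claim follows.

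\emph{Step 3: the set $K$ covers $M$.}
Suppose that an edge of $M$ joins $(i,q)$ to $(p,j)$, and that $y_{iq},y_{pj}\notin K$. By~\eqref{Eq:cover}, $p\neq q$. We claim that $y_{pq}\notin K$. Otherwise $p$ and $q$ are comparable, so $y_{iq}y_{qp}y_{pj}$ is a term of $T_{ij}$ and lies in the monomial ideal $J$. This forces $y_{qp}\in K$ as well, which Step~1 excludes.

So $y_{pq}$ occurs in no $\alpha'_l$, nor does it occur in $Q_{ij}$. Differentiate the first identity in~\eqref{Eq:QT} with respect to $y_{pq}$. As the $\alpha'_l$ are independent, $y_{pq}$ occurs in no $c_{ijl}$. By~\eqref{Eq:occurs}, some $\alpha''_l$ then contains $y_{ip}y_{pq}$ or $y_{pq}y_{qj}$. Neither is a product of two elements of $K$, and their weights are those of $y_{iq}$ and $y_{pj}$, which are not in $K$. This contradicts Step~2. Thus $\mu(w)=|M|\leq|K|=\nu(w)$.
\end{proof}

\subsection{Breaking the symmetry}
One might expect $\mu(w)$ to be the minimum over all square bilinear formulations. It is not, because two columns can sometimes share their lifting variables.

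\begin{example}\label{Ex:sharing}
Split $[44]$ into the consecutive pieces
\begin{gather*}
  \sA=[1,8],\quad \sN=[9,25],\quad \sB=[26,28],\quad k=29,\\
  \sG=[30,33],\quad q=34,\quad l=35,\quad \sH=[36,44].
\end{gather*}
Let $w=\sigma\in S_{44}$ decrease on each piece, and take the values $44,43,\dotsc,1$ on the pieces in the order $\sA,q,\sH,\sB,\sG,\sN,k,l$. Put $\sR_1=\{q\}\cup\sH$ and $\sR_2=\sB\cup\sG$. There are $382$ boxes:
\[
\begin{array}{c|cccc}
  (i,j)&\sR_1\times[9,33]&\sR_2\times\sN&\sH\times\{l\}&\sG\times\{k\}\\ \hline
  P(i,j)&\sA&\sA&\sA\cup\{q\}&\sA\cup\sB
\end{array}
\]
Pairing the $17$ rows in $\sR_1\cup\sR_2$ with the columns in $\sN$ gives $17\cdot8$ disjoint straight edges. We may also match the nine vertices $(p,l)$ from the third family with $\sH\times\{q\}$, and the eleven vertices $(p,k)$ from the fourth with eleven elements of $\sG\times\sB$. So $\mu(w)\geq156$.

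Now set
\[
   r_{ij}\ :=\ z_{ij}+\sum_pu_{ip}z_{pj}\,,\qquad
   c_i\ :=\ z_{ik}+z_{il}+\sum_{p\in\sA\cup\sB\cup\{q\}}z_{ip}v_p\,,
\]
where the first sum is over $\sA$ for $i\in\sR_1$ and over $\sA\cup\{q\}$ for $i\in\sR_2$. This uses $80+63+12=155$ variables. Consider the $537=155+382$ bilinear equations
\begin{align*}
  r_{ij}&=0\quad(i\in\sR_1,\ j\leq33),& c_i&=0\quad(i\in\sA\cup\sR_1),\\
  r_{ij}&=0\quad(i\in\sR_2,\ j\in\sA\cup\sN\cup\{q\}),& c_i&=r_{il}\quad(i\in\sR_2).
\end{align*}
They are triangular: order the rows by decreasing $\sigma$, and end each row with columns $k$ and $l$. In the last group $z_{il}$ cancels, and the leading entry is $z_{ik}$. For $z=I$ they force $u=v=0$.

Let $z\in Y$ be near $I$. The rank conditions solve the equations $r_{ij}=0$ for $i\in\sR_1$. For $i\in\sR_2$, choose the $u_{ip}$ so that $r_{ij}=0$ for $j\in\sA\cup\{q\}$. Then $r_{ij}=0$ for $j\in\sN$ too, since in the rows $\sA\cup\sR_1\cup\sR_2$ the columns in $\sN$ are combinations of those in $\sA$. Adding a combination of the columns in $\sA\cup\{q\}$ to column $l$ gives a vector $c'$ that vanishes in the rows $\sA\cup\sR_1$. Adding a combination of the columns in $\sA\cup\sB$ to column $k$ gives a vector $c''$ that vanishes in the rows $\sA\cup\sR_1\cup\sR_2$. Choose $v$ so that $c=c'+c''$. For $i\in\sR_2$ we then have
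\[
   r_{il}\ =\ c'_i+\sum_pu_{ip}c'_p\ =\ c'_i\ =\ c_i\,.
\]
By Lemma~\ref{L:triangular}, this is a square bilinear formulation with $155<\mu(w)$ lifting variables. \hfill$\diamond$
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the lifted and primal-dual formulations}\label{S:compare}

We compare only numbers of variables, and make no claim about running times. The reduced lifted formulation of~\cite[\S2.2]{HS} uses $|\beta(w)|$ lifting variables. This is the number of pairs $(k,i)$ such that $i$ lies in the block of $k$ or an earlier one, and $w(k)<w(j)<w(i)$ for some $j$ in a block after that of $k$. The primal-dual formulation of~\cite{HHS} uses $\ell(w)$. Its reduced form uses $\ell(v)$ when $X_w\Fdot$ is the preimage of a Schubert variety $X_v\Fdot$ in a smaller flag manifold.

\begin{proposition}
The number $\mu(w)$ is at most each of $|\beta(w)|$, $\ell(w)$, and $\ell(v)$.
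\end{proposition}

\begin{proof}
The non-isolated column vertices form a cover of $\Gamma_w$. They are the $(p,j)$ for which some $i$ satisfies $p<j<i$ and $\sigma(j)<\sigma(i)<\sigma(p)$. Reversing each block identifies them with the pairs counted by $|\beta(w)|$. In fact, the reduced lifted formulation is the system~\eqref{Eq:twosided} with every box taken as a column box.

The non-isolated row vertices $(i,p)$ also form a cover. For these, $p<j<i$ and $\sigma(j)<\sigma(i)$ for some $j$, so $p$ and $i$ lie in different blocks. The permutation $\sigma$ has exactly $\ell(w)$ inversions between different blocks. Finally, $\Gamma_w$ depends only on $\sigma$, which is the same for $v$ as for $w$.
\end{proof}

The saving is not bounded by a constant factor, even if one may pass to the dual flag manifold.

\begin{example}
For $t\geq2$, consider the $E\in\Gr(2t;4t)$ with $E\cap F_{t+1}\neq0$ and $\dim(E\cap F_{3t-1})\geq t$. This Schubert variety has codimension $2t-1$ and is indexed by a symmetric hook, so duality does not change it. The reduced lifted formulation has $t^2+t-1$ lifting variables, and the primal-dual formulation has $4t^2-2t+1$.

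All the boxes lie in one column and one row, which may be covered by $2t-1$ and $t$ vertices. There are two rooks, with $|P(i,j)|=2t-1$ and $|P(i,j)|=t$. So $\mu(w)=\nu(w)=3t-1$. \hfill$\diamond$
\end{example}

\begin{example}
The Schubert problem in $\Fl(2,4,5;8)$ with $128$ solutions was solved with $41$ variables in~\cite{HHS} and with $33$ in~\cite[\S3.3]{HS}. The latter system has $16$ Stiefel coordinates and five determinants for the conditions of codimension one. It lifts $w_1=48\,57\,3\,126$ with five variables, and two copies of $w_2=78\,45\,3\,126$ with six each.

For $w_1$ we have $\sigma=84753621$. The boxes $(3,2)$, $(4,2)$, $(6,2)$ have $P(i,j)=\{1\}$, and the boxes $(6,4)$, $(6,5)$ have $P(i,j)=\{1,3\}$. Taking the first three as column boxes and the last two as row boxes uses three variables. For $w_2$ we have $\sigma=87543621$. Its three boxes lie in one row and have $P(i,j)=\{1,2\}$, so two variables suffice. By~\eqref{Eq:nu}, $\nu(w_1)=23-20=3$ and $\nu(w_2)=25-23=2$, so both counts are optimal. The problem becomes a square system of $18$ bilinear equations and five determinants in $16+3+2+2=23$ variables. \hfill$\diamond$
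\end{example}

\end{document}
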